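\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\title{Which surfaces of odd prime-power Euler characteristic carry a regular map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd prime $r$ and every $d\ge1$, we decide whether the closed surface of Euler characteristic $-r^d$ carries a regular map. The answer was known for $d\le4$. If $r\equiv1$ mod $12$ and $r\ne13$, there is no such map for any $d$. For every other $r$ there is one for all but finitely many $d$, and we identify the exceptions.

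The proof rests on a sharper form of the classification by Conder, Gill and \v{S}ir\'a\v{n}. We give necessary and sufficient conditions on the parameters, and in the decisive families we find the exact set of orders of the largest normal $r$-subgroup of the automorphism group.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A map on a closed surface is \emph{regular} if its automorphism group is transitive on flags. A regular map of type $\{m,n\}$ is described by a finite group $G$ with generating involutions $a,b,c$, where $ac$, $x=ab$ and $y=bc$ have orders $2$, $m$ and $n$. Interchanging $a$ and $c$ gives the dual map. The surface is non-orientable exactly when $G=\langle x,y\rangle$, and then $G$ is called a \emph{$(2,m,n)^*$-group}. The Euler characteristic is given by
\begin{equation}\label{e:euler}
-\chi_G=\frac{|G|}{4mn}\,(mn-2m-2n).
\end{equation}

We consider the case $\chi_G=-r^d$, where $r$ is an odd prime and $d\ge1$. Breda d'Azevedo, Nedela and \v{S}ir\'a\v{n} \cite{BNS} settled $d=1$, and found that there is no map if $r\equiv1$ mod $12$ and $r\ne13$. Conder, Poto\v{c}nik and \v{S}ir\'a\v{n} \cite{CPS} showed that $d=2$ forces $r\in\{3,7\}$. Tian and Li treated $d=3$ and $d=4$; see \cite{LT}. For general $d$, Conder, Gill and \v{S}ir\'a\v{n} \cite{CGS} proved that $G$ belongs to one of $18$ families, each consisting of extensions of an unspecified $r$-group by a known group, and they listed all examples with $d\le4$.

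The order of the $r$-group enters into $d$, so the families alone do not say which surfaces carry a map. For instance, only finitely many $r$ occur when $d$ is $2$ or $4$. Whether this persists for larger even $d$ is asked in \cite[Section 7]{CGS}; see also \cite[Question 1.1]{LT}.

To state our results, write $D_\ell$ for the dihedral group of order $2\ell$ and $V$ for $C_2\times C_2$. We need the following groups, the first three with the generators shown.
\begin{itemize}
\item $D_\ell=\langle b,c\rangle$ for even $\ell$, with $a=y^{\ell/2}$. The type is $\{2,\ell\}$.
\item $D_j\times D_k=\langle a,b_1\rangle\times\langle b_2,c\rangle$ for odd $j,k$, with $b=b_1b_2$. The type is $\{2j,2k\}$.
\item $V\rtimes D_{3\ell}$ for odd $\ell$, where $D_{3\ell}=\langle b,c\rangle$ induces $S_3$ on $V$, and $a$ is the involution of $V$ fixed by $c$. The type is $\{4,3\ell\}$.
\item $H(q,\ell)$, the fibre product of $\PGL_2(q)$ and $D_\ell$ over their quotients of order $2$, for $\ell$ prime to $q(q^2-1)$. Thus $H(q,1)=\PGL_2(q)$.
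\end{itemize}
In the tables, $i,s\ge0$ and $t\ge1$ are integers, $p$ is prime, and $j,k,\ell$ are odd positive integers prime to $r$. Let $\omega(\ell)$ be the least $w\ge1$ such that $r^{2w}-1$ shares a prime factor with $\ell$. Let $\omega(j,k)$ be the least $w\ge1$ such that $r^{2w}-1$ shares a prime factor with each of $j$ and $k$.

\begin{thm}\label{t:main}
Let $r$ be an odd prime.
\begin{enumerate}
\item[(a)] Let $G$ be a $(2,m,n)^*$-group with $\chi_G=-r^d$. Let $N=O_r(G)$ have order $r^e$, and put $H=G/N$. Then $r$, $H$, $\{m,n\}$ and $d$ are as in a row of Table~\ref{t:a},~\ref{t:b} or~\ref{t:c}.
\item[(b)] Conversely, each row, with any parameters satisfying its conditions, is realised for all sufficiently large $e$.
\item[(c)] In the following rows the values of $e$ that occur are exactly these:
\begin{itemize}
\item[A4:] all $e\ge0$ except $1,2,4,5,7,8,10,11,13,16,19,22$;
\item[C3:] $e=0$ and all $e\ge4\omega(j,k)$;
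\item[C4:] all $e\ge2s$;
\item[C5:] $e=0$ and all $e\ge6\omega(\ell)$;
\item[C7:] all $e\ge3s$, except $e=5$ when $s=1$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
 & $r$ & $H$ & $\{m,n\}$ & $d-e$\\ \hline
A1 & 3 & $\PSL_2(5)$ & $\{5,5\}$ & 1\\
A2 & 3 & $\PSL_2(5)$ & $\{3,15\}$ & 1\\
A3 & 7 & $\PSL_2(13)$ & $\{3,13\}$ & 2\\
A4 & 13 & $\PSL_2(13)$ & $\{3,7\}$ & 1\\ \hline
\end{tabular}
\medskip
\caption{Families with $H=\PSL_2(q)$}\label{t:a}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & $r$ & $H$ & $\{m,n\}$ & $d-e$ & Conditions\\ \hline
B1 & 5 & $\PGL_2(5)$ & $\{4,6\}$ & 1 & \\
B2 & 5 & $\PGL_2(5)$ & $\{20,30\}$ & 2 & \\
B3 & 7 & $H(7,\ell)$ & $\{3\ell r^s,8r^s\}$ & $i-s+1$ & $3\ell(4r^s-1)=r^i+8$\\
B4 & 3 & $H(9,\ell)$ & $\{5\ell r^s,8r^s\}$ & $i-s+2$ & $5\ell(4r^s-1)=r^i+8$\\
B5 & $2r^t+1=p$ & $H(p,\ell)$ & $\{p\ell r^s,(p+1)r^s\}$ & $i-s+t$ & $p\ell(r^{s+t}+r^s-1)=r^i+p+1$, $s\ge1$\\
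B6 & 3 & $\PGL_2(5)$ & $\{5,4\}$ & 1 & \\
B7 & 3 & $\PGL_2(5)$ & $\{45,36\}$ & 3 & \\ \hline
\end{tabular}
\medskip
\caption{Families with $H=H(q,\ell)$}\label{t:b}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & $r$ & $H$ & $\{m,n\}$ & $d-e$ & Conditions\\ \hline
C1 & 3 & $D_4$ & $\{6,4\}$ & $-1$ & \\
C2 & 3 & $D_{3^i+1}$ & $\{6,3^{i+1}+3\}$ & $i-1$ & $i$ odd\\
C3 & 3 mod 4 & $D_j\times D_k$ & $\{2j,2k\}$ & $i$ & $jk-j-k=r^i$\\
C4 & 3 mod 4 & $D_j\times D_k$ & $\{2jr^s,2kr^s\}$ & $i-s$ & $jkr^s-j-k=r^i$, $s\ge1$\\
C5 & 5 mod 6 & $V\rtimes D_{3\ell}$ & $\{4,3\ell\}$ & $i$ & $3\ell=r^i+4$\\
C6 & 3 & $V\rtimes D_{3\ell}$ & $\{4r^s,\ell r^s\}$ & $i-s+1$ & $\ell(2r^s-1)=r^i+4$, $s\ge1$\\
C7 & 5 mod 6 & $V\rtimes D_{3\ell}$ & $\{4r^s,3\ell r^s\}$ & $i-s$ & $3\ell(2r^s-1)=r^i+4$, $s\ge1$\\ \hline
\end{tabular}
\medskip
\caption{Families with $H$ soluble}\label{t:c}
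\end{table}

The labels follow \cite[Theorem 1]{CGS} as closely as the choice $N=O_r(G)$ allows, and much of part (a) is already there. The important change in (a) concerns B6 and B7. In \cite{CGS} these rows allow any prime $p=2r^t-1$ and a parameter $\ell$; we show that $p=5$ and $\ell=1$, and that only two types occur. In particular, the examples with $\ell>1$ given for these rows in \cite[Section 6]{CGS} do not exist. (The construction in \cite[Proposition 6.4]{CGS} multiplies $m$ by $\ell$ only in the second of its two cases.) For this reason we prove (a) in full.

For $r\not\equiv1$ mod $12$, let $\tau(r)$ be the least of the numbers
\[
i+4\omega(j,k),\qquad i+s,\qquad i+6\omega(\ell),\qquad i+2s,
\]
where the parameters range over rows C3, C4, C5 and C7 respectively. We will see that $\tau(r)\le r+2$, so $\tau(r)$ is found by a finite calculation with integers.

\begin{thm}\label{t:exist}
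Let $r$ be an odd prime and $d\ge1$. The closed surface of Euler characteristic $-r^d$ carries a regular map if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $r=3$;
\item[(b)] $r=5$ and $d\ne2$;
\item[(c)] $r=7$ and $d\notin\{6,8\}$;
\item[(d)] $r=13$ and $d\notin\{2,3,5,6,8,9,11,12,14,17,20,23\}$;
\item[(e)] $r\ge11$ and $r\not\equiv1$ mod $12$, and either $d$ is odd or $d>\tau(r)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:main}
\begin{enumerate}
\item[(a)] If $r\equiv1$ mod $12$ and $r\ne13$, then no regular map has Euler characteristic $-r^d$, for any $d\ge1$.
\item[(b)] For fixed $d$, the set of primes $r$ for which such a map exists is finite if and only if $d\in\{2,4\}$. For every other $d$ it contains all primes $r\equiv31$ mod $80$.
\item[(c)] If $r>\max(13,d-2)$, then every such map has soluble automorphism group.
\end{enumerate}
\end{cor}

Part (b) answers the question of \cite{CGS} mentioned above, and (b) and (c) answer Questions 1.1 and 1.2 of \cite{LT}.

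Section~\ref{s:struct} describes $H$ and restricts the type. Sections~\ref{s:A} to~\ref{s:C} prove part (a) of Theorem~\ref{t:main}, using the same three cases as \cite{CGS}. Parts (b) and (c) are proved in Section~\ref{s:constr}, and Theorem~\ref{t:exist} and its corollary in Section~\ref{s:exist}.

\section{Structural theory}\label{s:struct}

In Sections~\ref{s:struct} to~\ref{s:C}, the groups $G,N,H$ are as in Theorem~\ref{t:main}(a). We use the same letter for an element and its images in quotients, and pass to the dual map when convenient. We write $|k|_t$ for the $t$-part of $k$.

The number $\chi_G$ is the alternating sum of the indices of $\langle a,b\rangle$, $\langle a,c\rangle$ and $\langle b,c\rangle$. As in \cite[Lemma 3.2]{CPS}, this gives the following property of $G$ and of its quotients.
\begin{itemize}
\item[(S)] For each prime $t\ne r$, one of these three subgroups contains a Sylow $t$-subgroup.
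\end{itemize}

Call an element of $H(q,\ell)$ \emph{inner} if it maps into $\PSL_2(q)$, and \emph{outer} otherwise. Inner involutions lie in the normal subgroup $\PSL_2(q)$. Except for its last sentence, the next result is essentially in \cite{CGS}; a similar lemma of Tian and Li is quoted in \cite[Section 2.3]{LT}.

\begin{prop}\label{p:H}
One of the following holds, where $q\ge5$ is an odd prime power.
\begin{enumerate}
\item[(a)] $H$ is $D_\ell$ with $4\mid\ell$, or $D_j\times D_k$ with $j,k$ odd and coprime, or $V\rtimes D_{3\ell}$, with generators as in Section~\ref{s:intro}. Also $r\nmid|H|$, except that $|H|_3=3$ in the last case if $r=3$.
\item[(b)] $H=\PSL_2(q)$.
\item[(c)] $H=H(q,\ell)$ with $r\nmid\ell$. If $\ell>1$, then up to duality $a$ and $b$ are outer and $c$ is inner, and $x$ maps to an element of order $\ell$ in $D_\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
The Fitting subgroup $F$ of $H$ has order prime to $r$. By (S), $F=C\times T$ with $C$ cyclic of odd order and $T$ a cyclic or dihedral $2$-group.

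Suppose $H$ is soluble. Then $H/Z(F)$ is generated by involutions and embeds in $\Aut(C)\times\Aut(T)$. The first factor is abelian, and the second is a $2$-group or $S_3$. So $|H|_r\le3$, and all Sylow subgroups of odd order are cyclic. The soluble $(2,m,n)^*$-groups with this property and with dihedral Sylow $2$-subgroups are those in (a), by \cite[Theorem 4.1]{CPS} (see \cite[Theorem 3]{CGS}). The claim about $r$ follows from $O_r(H)=1$.

Suppose $H$ is insoluble, and let $O$ be its largest normal subgroup of odd order. Then $H/O$ is $\PSL_2(q)$ or $\PGL_2(q)$, by the Gorenstein--Walter theorem as refined in \cite[Proposition 2.1]{CGS}. Hence $T=1$, and the insoluble group $H'$ centralises $F$. The generalised Fitting subgroup contains its centraliser, so $H$ has a normal quasisimple subgroup $E$ with $E/Z(E)\cong\PSL_2(q)$.

As $|Z(E)|$ is odd, either $Z(E)=1$ or $E\cong3.A_6$. The latter contradicts (S) if $r\ne3$, and contradicts $O_3(H)=1$ if $r=3$. So $E\times O$ has index at most $2$ in $H$, and $4\nmid|H/E|$. The image of $\langle a,c\rangle$ in $H/E$ is therefore cyclic, so $H/E$ is trivial or is $D_\ell$ with $\ell=|O|$. In the second case $O$ is cyclic, so $r\nmid\ell$, and (S) gives $\gcd(\ell,|E|)=1$. Thus $H=H(q,\ell)$.

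Let $\ell>1$. Since $H/E$ is non-abelian, $b$ is outer, and so is at least one of $a,c$. They are not both outer, because $H=\langle x,y\rangle$. This gives (c).
\end{proof}

Put $f=(mn-2m-2n)/\gcd(m,n)$. If $0<f\le2$ and $m\le n$, then $(m-2)n\le4m$, and inspection shows that the type is one of
\begin{equation}\label{e:small}
\{3,7\},\ \{3,9\},\ \{5,5\}\quad(f=1);\qquad
\{3,8\},\ \{3,12\},\ \{4,5\},\ \{4,6\},\ \{4,8\},\ \{6,6\}\quad(f=2).
\end{equation}

\begin{lem}\label{l:bal}
Either $G$ is in row {\rm C1}, or $m=m_0r^s$ and $n=n_0r^s$ with $r\nmid m_0n_0$. In the second case
\[
f=\frac{m_0n_0r^s-2m_0-2n_0}{\gcd(m_0,n_0)}
\]
equals $r^i$ if $m_0n_0$ is odd and $2r^i$ otherwise, for some $i\ge0$, and $r^{d-e}=|H|_r\,r^{i-s}$.
\end{lem}

\begin{proof}
By \eqref{e:euler}, $2r^d$ is the product of the integers $|G|/(2\,\lcm(m,n))$ and $f$. Also $f\equiv mn$ mod $2$. This proves everything if $|m|_r=|n|_r$.

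Otherwise $r\nmid f$, so $f\le2$ and $r\mid mn$. By \eqref{e:small} the type is $\{3,7\}$, $\{3,9\}$, $\{3,8\}$, $\{4,5\}$ or $\{4,6\}$, and by (S) every prime factor of $|G|$ divides $2mn$. In the last four cases $G$ is soluble by Burnside's theorem. It is soluble in the first case too, since no $\PSL_2(q)$ with $q\ge5$ odd is a $\{2,3,7\}$-group of order not divisible by $8$. (Of the pairwise coprime numbers $q$ and $(q\pm1)/2$, the even one would be $2$.) Comparison with the types in Proposition~\ref{p:H}(a) leaves only C1.
\end{proof}

For $g\in\PGL_2$ put $\kappa(g)=(\operatorname{tr}g)^2/\det g=2+\zeta+\zeta^{-1}$, where $\zeta$ is the ratio of the eigenvalues. The next lemma is a version of a known trace criterion; compare \cite{CPS2}.

\begin{lem}\label{l:triple}
Let $R$ be $\F_q$ or the ring of integers of a finite extension of $\mathbb Q_r$. Suppose that $\alpha$, $\beta$ and $\delta=4-\alpha-\beta$ are units of $R$. Then $\PGL_2(R)$ has involutions $a,b,c$ with $ac=ca$, $\kappa(ab)=\alpha$ and $\kappa(bc)=\beta$, whose determinants modulo squares are $\beta\delta$, $\alpha\beta\delta$ and $\alpha\delta$. Up to conjugacy, every $(2,m,n)^*$-triple generating $\PSL_2(q)$ or $\PGL_2(q)$, with $q\ge5$, arises in this way.
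\end{lem}

\begin{proof}
On matrices of trace zero, $\det$ is a unimodular ternary quadratic form of square discriminant, with bilinear form $-\frac12\operatorname{tr}(XY)$. The matrix
\[
\lambda\begin{pmatrix}\alpha&\alpha/2&0\\ \alpha/2&1&\beta/2\\0&\beta/2&\beta\end{pmatrix}
\]
has determinant $\lambda^3\alpha\beta\delta/4$. Unimodular forms over $R$ are classified by rank and discriminant. So for $\lambda=\alpha\beta\delta$ this is the Gram matrix of a basis $a,b,c$, which has the stated properties.

Conversely, the matrices of a generating triple span an invariant subspace, so they form a basis. We have $\alpha\beta\ne0$, since $m,n>2$. Rescaling $a$ and $c$ gives the Gram matrix above for some $\lambda$, and rescaling all three makes $\lambda=\alpha\beta\delta$. Two bases with the same Gram matrix differ by an element of $\pm\mathrm{SO}_3(q)$, and $\mathrm{SO}_3(q)=\PGL_2(q)$.
\end{proof}

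\begin{cor}\label{c:triple}
If $x$ has order $p$ in such a triple for $q=p$, then $a$ and $b$ are inner if $p\equiv1$ mod $4$, and outer otherwise. Also $\PSL_2(9)$ is not a $(2,5,4)^*$-group.
\end{cor}

\begin{proof}
In the first case $\alpha=4$ and $\delta=-\beta$, so $a$ and $b$ have determinant $-1$ modulo squares. In the second, $\alpha^2=-1$ and $\beta=2$, so $\beta$ is a square in $\F_9$ and $\delta=-1-\alpha$ is not.
\end{proof}

\begin{lem}\label{l:arith}
Let $q$ be a power of $r$, and let $k>2$ be prime to $r$. If $kr^s-q$ is a power of $r$, then so is $k-1$, and $r^s$ is $q$ or $q/(k-1)$.
\end{lem}

\begin{proof}
If $r^s>q$, then $kr^s-q$ has $r$-part $q$ and exceeds $q$. If $r^s<q$, then $k-q/r^s$ is prime to $r$ and so equals $1$. The case $r^s=q$ is clear.
\end{proof}

In the next two sections, $q$ is a power of the prime $p$, and $\bar m,\bar n$ are the orders of $x,y$ in $\PGL_2(q)$. Let $q_1$ be the odd one and $q_2$ the even one of $(q\pm1)/2$. Each element order divides one of $p,q_1,q_2$ in $\PSL_2(q)$, and one of $p,2q_1,2q_2$ in $\PGL_2(q)$. The Sylow $2$-subgroups have orders $2|q_2|_2$ and $4|q_2|_2$ respectively.

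\section{The case $H=\PSL_2(q)$: family A}\label{s:A}

\begin{prop}
If $H=\PSL_2(q)$, then $G$ is in a row of Table~\ref{t:a}.
\end{prop}

\begin{proof}
\emph{Case 1: $q=5$.} Here $\{\bar m,\bar n\}$ is $\{5,5\}$ or $\{3,5\}$. In the first case $r=3$ by (S), and $f=5\cdot3^s-4$. So $s=0$, giving A1. In the second case $f$ is $5\cdot3^s-12$, $3\cdot5^s-8$ or $15r^s-16$, according as $r=3$, $r=5$ or $r\ge7$. This is a power of $r$ only for $r=3$ and $s=1$, giving A2.

\emph{Case 2: $q\ge7$ and $r=p$.} By (S), $\{\bar m,\bar n\}$ is $\{q_1,q_2\}$, or $\{q_1,q_2/2\}$ with $q_2/2$ odd.

In the first case $f/2=r^s(q^2-1)/8-q$. By Lemma~\ref{l:arith}, $(q^2-9)/8$ is a power of $r$. This forces $q=9$, contrary to Corollary~\ref{c:triple}.

In the second case $f=r^s(q^2-1)/8-(3q\pm1)/2$. If $f=1$, then \eqref{e:small} gives A4. Otherwise $r\mid f$, so $s=0$, and $8f$ is $q^2-12q-5$ or $q^2-12q+3$. Then $r$ is $5$ or $3$ respectively, and $q\ge25$. So $f>r$ and $r^2\nmid f$, which is impossible.

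\emph{Case 3: $q\ge7$ and $r\ne p$.} By (S), $q=p$ and we may take $\bar m=p$. By Corollary~\ref{c:triple}, $p\equiv1$ mod $4$, so $p\ge13$. By (S) again, there is a power $R>1$ of $r$ such that one of the following holds:
\[
\begin{array}{llll}
\text{(i)}& p=2R-1,&\bar n=R-1,& f=r^s(2R-1)(R-1)-6R+4;\\
\text{(ii)}& p=2R-1,&\bar n=(R-1)/2\text{ odd},& 2f=r^s(2R-1)(R-1)-10R+6;\\
\text{(iii)}& p=4R+1,&\bar n=2R+1,& f=r^s(4R+1)(2R+1)-12R-4.
\end{array}
\]
By \eqref{e:small}, $f>2$, so $r\mid f$. If $s\ge1$, this leaves only (ii) with $r=3$ and $R\ge27$. But then $f>9$ and $2f\equiv3^s+6\not\equiv0$ mod $27$.

So $s=0$, and the three right-hand sides are $2R^2-9R+5$, $2R^2-13R+7$ and $8R^2-6R-3$. Hence $r$ is $5$, $7$ or $3$ respectively. If $R>r$, then $f>2r$ and $r^2\nmid f$. If $R=r$, then (i) gives $p=9$, (iii) gives $f=51$, and (ii) gives A3.
\end{proof}

\section{The case $H=H(q,\ell)$: family B}\label{s:B}

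\begin{prop}
If $H=H(q,\ell)$, then $G$ is in a row of Table~\ref{t:b}.
\end{prop}

\begin{proof}
By (S) we may assume that $2|q_2|_2$ divides $\bar n$. Then $\bar n\mid2q_2$ and $y$ is outer. If $\ell>1$, this agrees with the labelling in Proposition~\ref{p:H}(c). So $x$ and $y$ have orders $\ell\bar m$ and $\bar n$ in $H$.

\emph{Case 1: $r=p$.} By (S), $\bar n=2q_2$, and $\bar m$ is $q_1$ or $2q_1$.

If $\bar m=2q_1$, then $x$ is outer, so $\ell=1$ and $f/2=r^s(q^2-1)/4-q$. By Lemma~\ref{l:arith}, $(q^2-5)/4$ is a power of $r$. Hence $q=5$ and $s\in\{0,1\}$, giving B1 and B2.

If $\bar m=q_1$, then $r^i=\ell q_1(q_2r^s-1)-2q_2$. Modulo $q_1$ we have $2q_2\equiv\pm2$ and $q\equiv\pm1$. So $q_1$ divides $R\pm2$ for some power $R<q$ of $r$. Thus $(q-1)/2\le q/r+2$, and $q\in\{5,7,9\}$. For $q=5$ we would have $\{\bar m,\bar n\}=\{3,4\}$, and $x,y$ would generate $S_4$. The other two values give B3 and B4.

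\emph{Case 2: $r\ne p$.} By (S), $q=p=\bar m$, $q_1=r^t$ and $\bar n=2q_2$. Therefore
\[
r^i=\ell p\,(q_2r^s-1)-2q_2 .
\]
If $p\equiv3$ mod $4$, then $q_2=r^t+1$. For $s=0$ the right-hand side is prime to $r$ and exceeds $1$. So $s\ge1$, giving B5.

If $p\equiv1$ mod $4$, then $a$ and $b$ are inner by Corollary~\ref{c:triple}, so $\ell=1$ by Proposition~\ref{p:H}(c). With $R=r^t$, the equation becomes
\[
r^i=r^s(2R-1)(R-1)-4R+3.
\]
For $R=3$ this reads $3^i=10\cdot3^s-9$. So $s\in\{0,2\}$, giving B6 and B7. For $R\ge5$ the right-hand side exceeds $9$. Reducing modulo $r$ gives $s\ge1$ and $r=3$. But then $9\mid R$, and the right-hand side is $3^s+3\not\equiv0$ mod $9$.
\end{proof}

\section{The case where $G$ is soluble: family C}\label{s:C}

\begin{prop}
If $H$ is soluble, then $G$ is in a row of Table~\ref{t:c}. Moreover, $i+s$ is odd in {\rm C3} and {\rm C4}, and $i$ is odd in {\rm C5} and {\rm C7}.
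\end{prop}

\begin{proof}
Leaving aside C1, we apply Lemma~\ref{l:bal} to the groups in Proposition~\ref{p:H}(a).

For $D_\ell$ we get $(\ell/2)(r^s-1)=r^i+1$, so $s\ge1$. Reducing $i$ modulo $s$ shows that $r^s-1\le r^{s-1}+1$. Hence $r^s=3$ and $\ell=3^i+1$, which is C2.

For $D_j\times D_k$ we get $jkr^s-j-k=r^i$, that is, $(jr^s-1)(kr^s-1)=r^{i+s}+1$. The left side is divisible by $4$, so $r\equiv3$ mod $4$ and $i+s$ is odd. This gives C3 and C4.

For $V\rtimes D_{3\ell}$ we get $n_0(2r^s-1)=r^i+4$. If $r=3$, then $n_0=\ell$ and $s\ge1$, giving C6. Otherwise $n_0=3\ell$, so $r\equiv2$ mod $3$ and $i$ is odd. This gives C5 and C7.
\end{proof}

This completes the proof of Theorem~\ref{t:main}(a).

\section{Constructions and the order of $N$}\label{s:constr}

\subsection{Realising every row}

The soluble groups $H$ were given with generators in Section~\ref{s:intro}. For the others we use Lemma~\ref{l:triple} with the following values of $(q;\alpha,\beta)$, where $\iota^2=-1$ in $\F_9$:
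\[
\begin{array}{ll}
\text{A1 to A4:}&(5;4,4),\ (5;1,4),\ (13;1,4),\ (13;1,12);\\
\text{B1, B2 and B6, B7:}&(5;2,3)\text{ and }(5;4,2);\\
\text{B3 to B5:}&(7;1,6),\ (9;\iota,-1-\iota),\ (p;4,\kappa(g))\text{ with $g$ of order $p+1$}.
\end{array}
\]
Since $\delta\ne0$, the elements $x,y$ have no common eigenvector. By Dickson's list of subgroups \cite{Dic}, they generate $\PSL_2(q)$ or $\PGL_2(q)$. In the first line $\alpha,\beta,\delta$ are squares, so $a,b,c$ are inner.

In the last line $\alpha$ and $\delta$ are squares and $\beta$ is not, so $a,b$ are outer and $c$ is inner. Pair $a$ and $b$ with generating reflections of $D_\ell$, and $c$ with $1$. This makes $H(q,\ell)$ a $(2,\ell\bar m,\bar n)^*$-group.

Now fix a row, its parameters, and any generating triple for $H$ belonging to it. Let $\{m_H,n_H\}$ be the type of this triple and $S$ its surface, of genus $g$. Let $\Delta$ be the full $(2,m,n)$-triangle group, and put $u=x^{m_H}$ and $v=y^{n_H}$. The kernel $K$ of $\Delta\to H$ is the fundamental group of $S$ with cone points at the face centres and vertices. So it has a presentation
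\[
\langle\,d_1,\dots,d_g,z_1,z_2,\dots\mid z_1^{o_1},z_2^{o_2},\dots,\ d_1^2\cdots d_g^2z_1z_2\cdots\rangle ,
\]
in which the $z_h$ are conjugates of $u$ and $v$, and their orders $o_h$ are powers of $r$ \cite{Mac}.

Square roots exist and are unique in a pro-$r$ group. Hence the pro-$r$ completion $P$ of $K$ is the free pro-$r$ product of $g-1$ copies of $\Z_r$ and the cyclic groups $\langle z_h\rangle$. Completing $K$ inside $\Delta$ gives a profinite group $\Gamma$ with $\Gamma/P=H$. Put $M=P/\Phi(P)$.

Call a subgroup of $P$ \emph{invariant} if it is open and normal in $\Gamma$. The groups in our row are exactly the quotients $\Gamma/L$, where $L$ is invariant and meets $\langle u\rangle$ and $\langle v\rangle$ trivially. Such a quotient is generated by $x$ and $y$ because $P/L$ has odd order, and \eqref{e:euler} gives the tabulated Euler characteristic.

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
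For large $h$, the subgroup $L=[P,P]P^{r^h}$ gives one group $G_1=\Gamma/L$ in the row. (This is Macbeath's trick, as in \cite[Section 6]{CGS}.) The group $L$ is free pro-$r$ of rank $\rho=1-\chi_{G_1}\ge2$. The character $\theta$ of $G_1$ on $L/[L,L]$ is integer-valued, as it comes from the homology of a surface.

By Brandt's formula \cite{Bra}, the character on the lattice $\gamma_k(L)/\gamma_{k+1}(L)$ is
\[
z\mapsto\frac1k\sum_{t\mid k}\mu(t)\,\theta(z^t)^{k/t}.
\]
For even $k$, its sum over $G_1$ is at least $(\rho^k-k|G_1|\rho^{k/2})/k$, which is positive when $k$ is large. The lattice then has a quotient $Z\cong\Z_r$ with trivial action. Pass to the corresponding quotient of $\Gamma$, in which $Z$ is central and $L/Z$ is infinite.

Let $r^\nu$ bound the orders of the simple $\F_rH$-modules. Choose a descending chain of invariant subgroups $L_h\le L$ with trivial intersection, with successive indices at most $r^\nu$, and with $L_0\cap Z\le Z^{r^\nu}$. For $0\le t\le\nu$, the invariant subgroup $L_hZ^{r^t}$ has index $r^t\,|L:L_hZ|$ in $L$. The numbers $|L:L_hZ|$ tend to infinity, with successive ratios at most $r^\nu$. So every large power of $r$ occurs as an index.
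\end{proof}

The following lemmas let us control small values of $e$.

\begin{lem}\label{l:step}
Suppose $P=L_0>L_1>\cdots$ is an infinite chain of invariant subgroups whose factors are simple modules of dimension $\nu$. If $e$ occurs, then so does $e+\nu$.
\end{lem}

\begin{proof}
Let $L$ realise $e$, and let $h$ be least with $L\not\le L_h$. Then $L/(L\cap L_h)\cong L_{h-1}/L_h$.
\end{proof}

\begin{lem}\label{l:class2}
Suppose $r\nmid|H|$. Let $U$ be a quotient of $M$, and $C$ a quotient of $\Lambda^2U$. Then $P$ has a $\Gamma$-invariant quotient with abelianisation $U$ and derived group $C$.
\end{lem}

\begin{proof}
Here $\Gamma=P\rtimes H$, and $P/P^r\gamma_3(P)$ is free of class $2$ and exponent $r$. Baer's addition $z+z'=zz'[z',z]^{1/2}$ turns this group into the free Lie algebra of class $2$ on $M$. By Maschke's theorem the algebra is $M\oplus\Lambda^2M$, compatibly with the action of $H$. It maps onto $U\oplus C$.
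\end{proof}

\begin{lem}\label{l:factors}
If $u$ has order $r^s$, then in a chief series of $G$ through $N$, at least $s$ factors within $N$ contain a non-zero vector negated by $a$ and $b$. The same holds for $v$, with $b$ and $c$.
\end{lem}

\begin{proof}
The factors have exponent $r$, so $\langle u\rangle$ contributes to $s$ of them, and $a,b$ invert $u$.
\end{proof}

We also need the homology of $S$. Let $W$ be a non-trivial absolutely simple $H$-module, in characteristic zero or prime to $|H|$. Its multiplicity in $H_1(S)$ is
\begin{equation}\label{e:mult}
\tfrac12\bigl(\dim W-\dim W^x-\dim W^y-\dim W^{xy}\bigr).
\end{equation}
Indeed, $H_2(S)=0$, and the simplices of the barycentric subdivision have stabilisers $1$, then $\langle a\rangle,\langle b\rangle,\langle c\rangle$, then the three dihedral subgroups. Formula \eqref{e:mult} follows from the identity $2\dim W^{\langle a,b\rangle}=\dim W^x+\dim W^a+\dim W^b-\dim W$ and its two analogues.

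\subsection{The soluble rows}

In C3, C4, C5 and C7 we have $r\nmid|H|$.

\begin{proof}[Proof of Theorem~\ref{t:main}(c) for {\rm C3} and {\rm C5}]
Here $M=H_1(S;\F_r)$, and $e=0$ occurs. We first decompose $M$ over $\overline{\F}_r$.

For $D_j\times D_k$, let $W=X\otimes Y$, with $X$ and $Y$ simple modules of dimension $2$ for the two factors. The fixed spaces of $x,y,xy$ have dimensions $0,0,2$.

For $V\rtimes D_{3\ell}$, let $W$ be induced from a character of $V\times\langle y^3\rangle$ that is non-trivial on both factors. Then $W$ is simple of dimension $6$, and the fixed spaces have dimensions $1,0,3$.

By \eqref{e:mult}, each such $W$ occurs once. Their dimensions add up to $(j-1)(k-1)$ or $3\ell-3$, which is $\dim H_1(S)$. So there are no other constituents.

The number of Galois conjugates of $W$ is the least $w$ such that $\zeta^{r^w}=\zeta^{\pm1}$ for the relevant roots of unity $\zeta$. These are the eigenvalues of the rotations on $X$ and $Y$, or those of $y^3$ on $W$. The minimum of $w$ is attained with roots of prime order, and equals $\omega=\omega(j,k)$ or $\omega(\ell)$. So a smallest simple summand $U$ of $M$ has dimension $\nu=4\omega$ or $6\omega$. As $N/\Phi(N)$ is a quotient of $M$, either $e=0$ or $e\ge\nu$.

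Next, $\Lambda^2U$ contains the sum of the $\omega$ conjugates of $\Lambda^2W$. In the first case
\[
\Lambda^2W=(S^2X\otimes\Lambda^2Y)\oplus(\Lambda^2X\otimes S^2Y),
\]
and each term has summands of dimensions $1$ and $2$. Hence $\Lambda^2U$ has $2\omega$ summands of dimension $1$ and a further summand of dimension $2\omega$.

In the second case $\Lambda^2W$ contains the tensor product of the two eigenspaces of $y^3$. This is a $9$-dimensional module for $S_4$, whose $V$-fixed part is spanned by three lines permuted cyclically by $y$. Its summands therefore have dimensions $1,2,3,3$. Hence $\Lambda^2U$ has $\omega$ summands of each of the dimensions $1,2,3$.

In both cases $\Lambda^2U$ has quotients of every dimension from $0$ to $\nu$. By Lemma~\ref{l:class2}, every $e$ with $\nu\le e\le2\nu$ occurs. Finally, $U$ lifts to a summand of the lattice $P/[P,P]$, and reducing this summand modulo powers of $r$ gives a chain for Lemma~\ref{l:step}.
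\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c) for {\rm C4}]
A chief factor of both kinds in Lemma~\ref{l:factors} has dimension at least $2$. Otherwise $a,b,c$ would all act on it as $-1$, contrary to $G=\langle x,y\rangle$. So $e\ge2s$, and $D_{jr^s}\times D_{kr^s}$ gives equality.

The group $\Delta$ maps onto the $(2,2r^s,2r^s)$-triangle group, which in turn maps onto $D_1\times D_1=V$. The pro-$r$ group attached to this last map is the free product of two cyclic groups of order $r^s$. It is infinite, and its chief factors have order $r$. It is also a quotient of $P$, since the image of $P$ has index dividing $jk$. Now apply Lemma~\ref{l:step} with $\nu=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c) for {\rm C7}]
A simple module on which $a\in V$ acts non-trivially has dimension divisible by $3$. So $e\ge3s$ by Lemma~\ref{l:factors}.

The group $P/[P,P]$ is the direct sum of $H_1(S;\Z_r)$ and two $\Z/r^s$-modules, generated by $u$ and by $v$. These are induced from the characters of $\langle a,b\rangle$ and $\langle b,c\rangle$ that negate both generators. Let $T$ be the rotation module of $H/\langle y^3\rangle\cong S_4$, and let $\epsilon$ be the sign module.

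Sending $u$ and $v$ to the axes of $x$ and $y$ in $T$ over $\Z/r^s$ gives $e=3s$. The second induced module also maps onto $\epsilon$ over $\Z/r^s$. This gives $e=3s+1$, and $e=3s+2$ if $s\ge2$. If $s=1$, apply Lemma~\ref{l:class2} to $U=T\oplus T$, with one copy from each induced module. Since $T\otimes T$ has a summand of dimension $2$, we get $e=8$.

For a chain with $\nu=3$, apply Lemma~\ref{l:triple} over the integers $R$ of $\mathbb Q_r(\zeta_{12r^s})$, with $x,y$ of orders $4r^s,3r^s$. Modulo the maximal ideal, $(\alpha,\beta,\delta)=(2,1,1)$ and the triple generates $S_4$. So we obtain a map $\Gamma\to\PGL_2(R)$ that sends $P$ into the congruence kernel. The image is infinite, since a finite subgroup with an element of order $4r^s$ would be cyclic or dihedral. The congruence factors are sums of copies of $T$. Lemma~\ref{l:step} now gives all the values claimed.

Finally, suppose $s=1$ and $e=5$. Then $N$ has one chief factor of dimension $3$, and $V$ centralises the others. The $V$-fixed part of $P/[P,P]$ has order $r$, so $N$ is non-abelian, and $N/\Phi(N)$ consists of the $3$-dimensional factor and possibly $\epsilon$. Hence $V$ fixes no non-zero vector of $\Lambda^2(N/\Phi(N))$. But this module maps onto the non-trivial group $N'/(N')^r\gamma_3(N)$, which $V$ centralises. This is a contradiction.
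\end{proof}

\subsection{The rows with $\chi_H=-r$ and $r\nmid mn$}

We now treat B1, B3 with $\ell=1$ and $s=0$, and A4. Here $r$ is $5$, $7$ or $13$, and $P$ is free of rank $r+1$. Write $W_k$ for the simple $\F_r\PSL_2(r)$-module of odd dimension $k\le r$. We use the fact that $\mathrm{Ext}^1(W_k,W_{k'})=0$ unless $k+k'=r\pm1$; see \cite{Alp}.

A finite $r$-group $F$ is \emph{powerful} if $F'\le F^r$. In that case $\Phi(F)=F^r$, and the $r$th power map induces surjective homomorphisms between successive factors $F^{r^h}/F^{r^{h+1}}$ \cite[Chapter 2]{DDMS}.

\begin{prop}\label{p:three}
In these three rows $e=0$ occurs, and if $e$ occurs then so does $e+3$. If $r=7$ or $13$, then either $3\mid e$, or $N/\Phi(N)\cong M$ and so $e\ge r+1$.
\end{prop}

\begin{proof}
As $r\nmid mn$, the values $\kappa(x),\kappa(y)$ lift to $\Z_r$ without changing the orders. By Lemma~\ref{l:triple}, the map $\Gamma\to H$ lifts to $\Gamma\to\PGL_2(\Z_r)$.

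Let $\gamma\in\Gamma$ be a pro-$r$ element whose image in $H$ has order $r$. It is represented by $1+X$, where $X$ is non-zero and nilpotent modulo $r$. Since $r\ge5$, we have the familiar congruence $(1+X)^r\equiv1+rX$ mod $r^2$. So $\gamma^{r^h}$ is non-trivial in the $h$th congruence factor, which is $W_3$. Thus $P$ covers every congruence factor, and Lemma~\ref{l:step} applies with $\nu=3$.

Now let $r=7$ or $13$. The group $H$ has an irreducible character $\theta$ of degree $r+1$ with the following values. On a non-trivial $r'$-element with eigenvalue ratio $\zeta$, it is the lift of $\zeta+\zeta^{-1}$ if $\zeta\in\F_r$, and $0$ otherwise. The fixed spaces of $x,y,xy$ have dimensions $2,1,3$ for $r=7$, and $4,2,6$ for $r=13$. By \eqref{e:mult}, $\theta$ is the character of $H_1(S)$. Comparing Brauer characters, $M$ has composition factors $W_3$ and $W_{r-2}$.

The element $\gamma$ acts freely on $S$, with a quotient of Euler characteristic $-1$. So $\langle\gamma\rangle P$ is free pro-$r$ of rank $2$. Schreier's basis for $P$ then shows that $\gamma$ has Jordan blocks of sizes $1$ and $r$ on $M$. Hence $M\not\cong W_3\oplus W_{r-2}$, and $W_3$ is the only proper non-zero quotient of $M$.

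It follows that $N$ is the normal closure of $\gamma^r$ in $G$. A unipotent matrix of size at most $r$ in characteristic $r$ has trivial $r$th power. Therefore
\begin{equation}\label{e:triv}
\text{$N$ acts trivially on every $\F_rG$-module of dimension at most $r$.}
\end{equation}

Suppose $N/\Phi(N)\cong W_3$. Baer's addition makes $N/N^r\gamma_3(N)$ an $\F_rG$-module of dimension at most $6$. By \eqref{e:triv} this group is abelian. So $N'\le N^r\gamma_3(N)$, and hence $N'\le N^r$. Thus $N$ is powerful, each non-trivial factor $N^{r^h}/N^{r^{h+1}}$ is $W_3$, and $3\mid e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c) for {\rm A4}]
By Proposition~\ref{p:three}, it is enough to show that $14$ and $25$ occur, and that $16$, $19$ and $22$ do not. The subgroup $\Phi(P)$ gives $e=14$.

As a $\langle\gamma\rangle$-module, $M$ is the sum of the trivial and regular modules. So $\Lambda^2M$ is free over $\langle\gamma\rangle$, and hence projective for $H$. On elements of orders $1,2,3,6,7$, the values of $\theta$ are $14,-2,-1,1,0$, and those of $\Lambda^2\theta$ are $91,-5,1,1,0$. There are $91$, $182$ and $182$ elements of orders $2$, $3$ and $6$.

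So a simple module whose Brauer character takes the value $\phi_h$ on elements of order $h$ has multiplicity $(\phi_1-5\phi_2+2\phi_3+2\phi_6)/12$ in the head of $\Lambda^2M$. The values are as follows.
\[
\begin{array}{c|rrrrrrr}
 &W_1&W_3&W_5&W_7&W_9&W_{11}&W_{13}\\ \hline
\phi_2&1&-1&1&-1&1&-1&1\\
\phi_3&1&0&-1&1&0&-1&1\\
\phi_6&1&2&1&-1&-2&-1&1\\ \hline
\text{multiplicity}&0&1&0&1&0&1&1
\end{array}
\]
The derived group of $P/P^r\gamma_3(P)$ is $\Lambda^2M$, and its quotient $W_{11}$ gives $e=25$.

Now suppose that $N/\Phi(N)\cong M$, and that $F=\Phi(N)$ has order at most $13^8$. Applying \eqref{e:triv} to $F/\Phi(F)$ gives $[F,N]\le F^rF'$. Also
\[
F'=[F,N^rN']\le[F,N]^r[F,N,N].
\]
So $[F,N]\le F^r[F,N,N]$, and hence $[F,N]\le F^r$.

Thus $F$ is powerful, and the power and commutator maps make $F/F^r$ a quotient of $M\oplus\Lambda^2M$. Having dimension at most $8$, this quotient is semisimple. So it is $0$, $W_3$, $W_3\oplus W_3$ or $W_7$. All later factors $F^{r^h}/F^{r^{h+1}}$ are quotients of it, and therefore $e-14\in\{0,3,6,7\}$.
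\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Proofs of Theorem~\ref{t:exist} and Corollary~\ref{c:main}}\label{s:exist}

\begin{lem}\label{l:B}
In row {\rm B3} we have $e\ge3s$, and in row {\rm B5} we have $d\ge r+2$.
\end{lem}

\begin{proof}
Since $y$ is outer, one of $b,c$ lies in $\PSL_2(q)$. By Lemma~\ref{l:factors}, this subgroup acts non-trivially on at least $s$ chief factors within $N$. Each has dimension at least $3$ in B3, and at least $(p-1)/2=r^t$ in B5. In B5 the defining equation gives $i\ge2$, so $d\ge s(r^t-1)+i+t\ge r+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
For $r=3$, row C4 with $j=k=s=1$ and $i=0$ gives every $d\ge1$.

If $r\equiv1$ mod $3$, then $2r^t+1$ is divisible by $3$, so B5 does not arise. Hence for $r\equiv1$ mod $12$ the only row is A4, and Theorem~\ref{t:main}(c) gives the result.

Now let $r\ge5$ and $r\not\equiv1$ mod $12$. Every odd $d$ occurs with $e=0$: take C3 with $j=3$ and $k=(r^d+3)/2$ if $r\equiv3$ mod $4$, and otherwise C5 with $3\ell=r^d+4$. For $d=1$ these examples have $\dim M=r+1$, which shows that $\tau(r)\le r+2$.

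All the numbers in the definition of $\tau(r)$ are odd. The exception in C7 corresponds to the odd value $d=i+4$. So by Theorem~\ref{t:main}(c), an even $d$ occurs in a soluble row if and only if $d>\tau(r)$. For $r\ge11$ the only other row is B5, and by Lemma~\ref{l:B} it contributes nothing new. It remains to consider even $d$ for $r=5$ and $r=7$.

\emph{The prime $5$.} We have $\tau(5)\le7$. Row B1 with $e=3$ gives $d=4$, and $d=2$ is impossible by \cite[Theorem 6.1]{CPS}.

For $d=6$ we use B2, where $H\cong S_5$. The elements $u,v$ generate the direct sum of two induced modules in $M$, as in the proof for C7. These are induced from $5'$-subgroups, so they are injective, and their sum is a direct summand of $M$. Let $W$ be the module of vectors with sum zero in $\F_5^5$. After a twist by the sign if necessary, its only proper non-zero quotient is the adjoint module of $\PGL_2(5)$. By Maschke's theorem, the axes of $x$ and $y$ in that quotient lift to vectors of $W$ negated by $a,b$ and by $b,c$ respectively. Sending $u$ and $v$ to these vectors gives a surjection $M\to W$. So $e=4$ occurs, and $d=6$.

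\emph{The prime $7$.} We have $\tau(7)\le9$. Row A3 with $e=0$ gives $d=2$, and B3 with $\ell=1$, $s=0$ and $e=3$ gives $d=4$. Suppose that $d\in\{6,8\}$. The possible rows are C3, C4, A3 and B3.

In C3 the integers $j,k$ are odd and coprime, and $7^2-1=48$. So $\omega(j,k)\ge2$, and an even $d$ exceeds $9$.

In C4 the number $7^{i+s}+1$ has a divisor congruent to $-1$ mod $7$, where $i+s\le7$ is odd. But this number is $8$, $8\cdot43$, $8\cdot11\cdot191$ or $8\cdot113\cdot911$. All its prime factors are squares modulo $7$, and $-1$ is not.

In A3 we have $e\le6$ and $N\ne1$. The group $G$ is perfect, and $\PSL_2(13)$ has Schur multiplier of order $2$. So a simple quotient of $N/\Phi(N)$ is a non-trivial module of dimension at most $6$. An element of order $13$ has six eigenspaces on it, permuted cyclically by an element of order $6$. The latter then has determinant $-1$, which is impossible.

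In B3 with $s\ge1$, Lemma~\ref{l:B} gives $i+2s\le7$. In this range $3(4\cdot7^s-1)$ never divides $7^i+8$. So $s=0$ and $9\ell=7^i+8$, with $3\nmid\ell$ and $i\le7$. Hence $i=0$ or $6$. If $i=0$, then $e\in\{5,7\}$, contrary to Proposition~\ref{p:three}. If $i=6$, then $e=1$, and $\PSL_2(7)$ lifts to a normal subgroup $E$ of $G$. As in Proposition~\ref{p:H}, $G/E$ is dihedral, with rotation subgroup of order $7\ell$ generated by $x$ or $y$. This contradicts $7\nmid mn$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Part (a) is contained in Theorem~\ref{t:exist}. Part (c) follows from the tables and Lemma~\ref{l:B}. For (b), finiteness for $d=2$ and $d=4$ is in \cite[Corollary 1.1]{CGS}. If $r\equiv31$ mod $80$, take C3 with $i=1$, $j=9$ and $k=(r+9)/8$. Then $k$ is an odd multiple of $5$, and $15\mid r^2-1$. So $\omega(j,k)=1$ and $\tau(r)\le5$.
\end{proof}

\section{Remarks on what remains}

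In rows C3 and C5 the groups $N$ themselves can be specified. \emph{If $H$ acts on a finite $r$-group $N$, then $N\rtimes H$ belongs to the row if and only if $N/\Phi(N)$ is a quotient of $M$.} The multiplicity-free module $M$ was found in Section~\ref{s:constr}. Necessity is clear. For sufficiency, $\Gamma$ has a free Sylow $r$-subgroup, so its cohomological $r$-dimension is $1$. The surjection $\Gamma\to(N/\Phi(N))\rtimes H$ therefore lifts to $N\rtimes H$ \cite[I, \S3.4]{Ser}. The lift is onto because $\Phi(N)\le\Phi(N\rtimes H)$.

We have not found the exact set of values of $e$ in the rows omitted from Theorem~\ref{t:main}(c). By part (b), only finitely many values are in doubt for each choice of parameters, and by Section~\ref{s:exist} none of them affects which surfaces carry a map. We have not counted the maps on a given surface, and we have not considered the prime $r=2$.

\end{document}
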